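\documentclass[11pt]{article}
\usepackage[letterpaper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\sgn}{sgn}

\title{The Equilateral Triangle Minimizes Almost Every Dirichlet Eigenvalue at Given Diameter, but Not Every One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laugesen and Siudeja conjectured that, among triangles of given diameter, the equilateral triangle minimizes the $k$-th Dirichlet eigenvalue for every $k$. We disprove this conjecture: the triangle with sides $1,1,0.99$ has a smaller $218$th eigenvalue than the unit equilateral triangle, and the conjecture fails for infinitely many $k$. We also prove that the equilateral triangle is the unique minimizer for all but $O(x^{2/3})$ of the indices $k\le x$. The exceptional eigenvalues all lie near the Dirichlet eigenvalues of the altitude. The proofs rest on a product formula for the matrix of an affine perturbation of the equilateral triangle.
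\end{abstract}

\section{Introduction}

The domain that minimizes an individual eigenvalue of the Laplacian is rarely known beyond the first few indices. Weyl's law can identify the limit of the minimizers as the index grows; see \cite{AF} for rectangles. It does not say whether the limit is itself a minimizer, since a very small deformation already moves a high eigenvalue past its neighbours.

We study this question for triangles. Throughout, $T$ is a triangle of diameter one, $\lambda_1(T)<\lambda_2(T)\le\cdots$ are its Dirichlet eigenvalues, and $E$ is the equilateral triangle of side one.

\begin{conj}[Conjecture 1.3 of \cite{LS}]\label{conj}
For every $k\ge1$ and every $T$, one has $\lambda_k(T)\ge\lambda_k(E)$.
\end{conj}

Laugesen and Siudeja \cite{LS} proved this for $k=1,2,3$. They also proved that $E$ minimizes $\lambda_1+\cdots+\lambda_k$ for every $k$. In their paper on the simplicity of $\lambda_2$, Endo and Liu \cite{EL} list the case $k\ge4$ as one of three open problems. The other two are the determination of a triangle by its first three eigenvalues and the polygonal Szeg\H{o}--Weinberger inequality; for the latter, see the recent preprint \cite{LX}. Among general planar domains of given diameter, Bogosel, Henrot and Lucardesi \cite{BHL} found that the disk is a local minimizer for only $17$ indices. For triangles, to our knowledge, no index $k\ge4$ had been decided.

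Our first result disproves the conjecture.

\begin{theorem}\label{thm:A}
The triangle $T$ with sides $1,1,99/100$ satisfies $\lambda_{218}(T)<\lambda_{218}(E)$.
\end{theorem}

Call $k$ \emph{exceptional} if $\lambda_k(T)\le\lambda_k(E)$ for some non-equilateral $T$, and let $\mathcal E(x)$ be the number of exceptional $k\le x$. The Dirichlet eigenvalues of the altitude of $E$ are the numbers $4\pi^2p^2/3$, $p\ge1$. Let $k_p$ be the first index with $\lambda_{k_p}(E)\ge4\pi^2p^2/3$. Almost every $p$ yields counterexamples, and no fixed shift of the index repairs the conjecture.

\begin{theorem}\label{thm:B}
Fix an integer $n\ge0$. For every $p$ in a set of integers of density one, there is an isosceles triangle $T$ with $\lambda_{k_p+n}(T)<\lambda_{k_p}(E)$. Consequently, $\mathcal E(x)/\sqrt x\to\infty$.
\end{theorem}

Conversely, the altitude is the only obstruction at high energy, and the conjecture holds for almost every index.

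\begin{theorem}\label{thm:C}
There is an absolute constant $C$ with the following properties.
\begin{enumerate}
\item[(i)] $\mathcal E(x)\le Cx^{2/3}$. Thus $E$ is the unique minimizer of $\lambda_k$ for a set of indices of density one.
\item[(ii)] If $T$ is not equilateral and $\lambda_k(T)\le\lambda_k(E)$, then $|\lambda_k(E)-4\pi^2p^2/3|\le Ck^{1/3}$ for some integer $p$, and all angles of $T$ are within $Ck^{-2/3}$ of $\pi/3$.
\item[(iii)] $\lambda_j(T)\ge\lambda_k(E)$ for all $T$, all $k$ and all $j\ge k+Ck^{1/6}$.
\end{enumerate}
\end{theorem}

As in \cite{LS,EL}, we pull the problem back to a fixed triangle by an affine map. Endo and Liu follow one double eigenvalue of $E$ through a finite perturbation. Here the number of interacting eigenvalues is unbounded, and we handle them as follows.

\begin{enumerate}
\item[(a)] The matrix of the perturbation is evaluated as a product by means of Cauchy's determinant. This shows that only the modes travelling along an altitude are coupled strongly enough to lower an eigenvalue.
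\item[(b)] These modes are described by a Hill operator with a V-shaped well. Its lowest states lose energy when the apex angle closes far enough, because the altitude becomes longer. They give a counterexample whenever the spectrum of $E$ has a long enough gap just below them.
\end{enumerate}

Localization near periodic orbits of perturbed integrable billiards is familiar in physics \cite{PNZ}, and potentials averaged along closed geodesics are a standard tool on tori \cite{AM}. These ideas motivate (b), but no result from those papers is used.

Section 2 fixes notation and recalls the classical facts that we need. Section 3 contains the product formula and two estimates for the counting function. Section 4 proves Theorems \ref{thm:A}--\ref{thm:C}.

\section{Preliminary}

Let $T$ be non-equilateral, with smallest angle $\alpha<\pi/3$. As observed in \cite{LS}, prolonging the second longest side to length one gives an isosceles triangle that contains $T$ and has unit legs and apex angle $\alpha$. We denote it by $T_\tau$, where
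\[
\tau=\tfrac13\cot^2(\alpha/2)-1>0.
\]
Its base $c$ satisfies $c^2=4/(4+3\tau)$, and $\lambda_k(T_\tau)\le\lambda_k(T)$ for all $k$.

Use the two legs as coordinate vectors. Then $T_\tau$ becomes $S=\{\beta_1,\beta_2>0,\ \beta_1+\beta_2<1\}$, and the Laplacian becomes $c^{-2}(\partial_1-\partial_2)^2+(4-c^2)^{-1}(\partial_1+\partial_2)^2$. Put
\[
X=-\frac{9}{16\pi^2}(\partial_1-\partial_2)^2,\qquad
H=X-\frac{3}{16\pi^2}(\partial_1+\partial_2)^2,\qquad Q_\tau=H+\tau X.
\]
We write $X[u]$, $H[u]$, $Q_\tau[u]$ for the corresponding quadratic forms on $H^1_0(S)$, and $(\cdot,\cdot)$ for the inner product of the complex space $L^2(S)$. Note that $0\le X[u]\le H[u]$. If $\mu_k(\tau)$ is the $k$-th Dirichlet eigenvalue of $Q_\tau$, then
\begin{equation}\label{eq:scale}
\lambda_k(T_\tau)=\frac{16\pi^2}{9}\,\mu_k(\tau)\Big(1+\frac{\tau}{4+3\tau}\Big)^{-1}.
\end{equation}
Set $\ell_k=\mu_k(0)$, $N_\tau(\Lambda)=\#\{k:\mu_k(\tau)\le\Lambda\}$ and $N=N_0$.

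On the plane $q_1+q_2+q_3=0$ we use the Euclidean norm given by $|q|^2=L(q)=\frac16\sum_b q_b^2$. The integer points of this plane with $q_1\equiv q_2\equiv q_3\pmod3$ form a hexagonal lattice $\LL$. Its shortest vectors are the permutations of $\pm(2,-1,-1)$, of length $1$. All other nonzero vectors have length at least $\sqrt3$. Let $\LL_+$ be the part of $\LL$ in the sector $q_1>q_2>q_3$. Its points are
\[
q=\Big(\frac{3p-r}2,\ r,\ -\frac{3p+r}2\Big),\qquad r\equiv p\pmod2,\quad |r|<p,\qquad L(q)=\frac{3p^2+r^2}{4}\in\mathbb Z .
\]
We also write $q=(p,r)$, and call the points with a given $p$ a \emph{row}.

For $q\in\LL_+$, summing over the permutations $\sigma$ of the three coordinates, define
\[
u_q(\beta)=\frac1{\sqrt3}\sum_\sigma\sgn\sigma\,\exp\Big(\frac{2\pi i}{3}\big((\sigma q)_1\beta_1-(\sigma q)_3\beta_2\big)\Big).
\]
These are Lam\'e's Dirichlet eigenfunctions. They satisfy $Hu_q=L(q)u_q$ and form an orthonormal basis of $L^2(S)$; see \cite{McC} for completeness and Lemma \ref{lem:sum} for orthonormality.

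The number of points of a fixed planar lattice in a disk of radius $R$ equals the area divided by the covolume, with error $O(R^{2/3})$ \cite{Kr}. Removing the points on the walls of the six sectors gives
\begin{equation}\label{eq:count}
N(\Lambda)=a\Lambda-\sqrt\Lambda+O(\Lambda^{1/3}),\qquad a=\frac{\pi}{3\sqrt3}.
\end{equation}
In particular, $k=N(\ell_k)+O(\ell_k^{1/3})$.

Since triangles tile the plane, P\'olya's theorem \cite{Po} gives $\lambda_k(T)|T|\ge4\pi k$. In our notation,
\begin{equation}\label{eq:polya}
\lambda_k(T_\tau)\le\frac{16\pi^2}9\Lambda\quad\Longrightarrow\quad k\le a\Lambda\,\frac{4\sqrt{1+\tau}}{4+3\tau}.
\end{equation}
The last fraction is decreasing in $\tau$ and equals $1-\tau/4+O(\tau^2)$. The letter $C$ denotes constants that may change from line to line.

\section{Main theories}

\subsection{Product formula for the perturbation}

For $b=1,2,3$, define $h_b:\LL\to\mathbb R$ by
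\[
h_b(0)=\frac1{12},\qquad h_b(v)=\frac{9}{16\pi^2}\,\frac{v_b}{v_1v_2v_3}\quad\text{if }3\nmid v_1,\qquad h_b(v)=0\quad\text{otherwise}.
\]
Each $h_b$ is even. It belongs to $\ell^2(\LL)$ because any two coordinates determine $v$.

\begin{lemma}\label{lem:sum}
For $q,q'\in\LL_+$ and $m,n\in\{0,1\}$,
\begin{equation}\label{eq:sum}
(X^mu_q,X^nu_{q'})=4^{1-m-n}\sum_\sigma\sgn\sigma\sum_{b=1}^3q_b^{2m}(\sigma q')_b^{2n}\,h_b(q-\sigma q').
\end{equation}
\end{lemma}

\begin{proof}
For $v\in\LL$, let $I(v)=\int_S\exp(2\pi i(v_1\beta_1-v_3\beta_2)/3)\,d\beta$. If $v_1v_2v_3\ne0$, integration gives
\[
I(v)=\frac9{4\pi^2}\,\frac{v_2+\zeta v_3+\bar\zeta v_1}{v_1v_2v_3},\qquad \zeta=e^{2\pi iv_1/3}.
\]
If exactly one coordinate vanishes, $I(v)$ is purely imaginary. Also $I(0)=1/2$. Hence $\operatorname{Re}I=6h_2$ in all cases.

The operator $X$ multiplies the term of $u_q$ indexed by $\sigma$ by $(\sigma q)_2^2/4$. The left side of \eqref{eq:sum} is therefore
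\[
\frac{4^{-m-n}}3\sum_{\sigma,\sigma'}\sgn(\sigma\sigma')\,(\sigma q)_2^{2m}(\sigma'q')_2^{2n}\,I(\sigma q-\sigma'q').
\]
Exchanging the first and third coordinates in both vectors conjugates $I$ and preserves its coefficient, so we may replace $I$ by $6h_2$. Grouping the terms by $\sigma^{-1}\sigma'$ gives \eqref{eq:sum}.
\end{proof}

Write $X(q,q')=(Xu_q,u_{q'})$. For $q=(p,r)$, put $L=L(q)$ and
\[
B=q_1q_2q_3=-\frac{r(9p^2-r^2)}4,\qquad \Delta=\prod_{b<c}(q_b-q_c)=\frac{27p(p^2-r^2)}4.
\]
Primed letters refer to $q'$.

\begin{theorem}\label{thm:product}
We have $X(q,q)=L/2$ and $\|Xu_q\|^2=3L^2/8$. For $q\ne q'$,
\begin{equation}\label{eq:product}
X(q,q')=(B-B')\,\Gamma,\qquad (Xu_q,Xu_{q'})=\tfrac34(LB-L'B')\,\Gamma,
\end{equation}
where $\Gamma=0$ if $r\equiv r'\pmod3$, and otherwise
\[
\Gamma=-\frac9{16\pi^2}\,\frac{\Delta\Delta'}{\prod_{b=1}^3\big(3(L-L')q_b+B-B'\big)}.
\]
\end{theorem}

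\begin{proof}
The cases with $r\equiv r'\pmod 3$ are immediate from \eqref{eq:sum}. In the other cases, let $Z$ be the Cauchy matrix $Z_{bc}=1/(q_b-q'_c)$ and let $y$ solve $(Zy)_b=q_b^2$. By Cramer's rule, \eqref{eq:sum} reads
\[
(Xu_q,X^nu_{q'})=4^{-n}\frac9{16\pi^2}\det Z\,\sum_cy_c(q_c')^{2n}.
\]
Let $P_q(z)=\prod_b(z-q_b)=z^3-3Lz-B$. Then
\begin{equation}\label{eq:factor}
\prod_c(q_b-q_c')=P_{q'}(q_b)-P_q(q_b)=3(L-L')q_b+B-B'.
\end{equation}
Cauchy's determinant formula thus gives $\frac9{16\pi^2}\det Z=\Gamma$. Moreover,
\[
\sum_c\frac{y_c}{z-q_c'}=\frac{(B-B')z^2+3(L-L')(3Lz+B)}{P_{q'}(z)},
\]
since both sides are quadratic polynomials divided by $P_{q'}$ and take the value $q_b^2$ at each $q_b$. The coefficients of $z^{-1}$ and $z^{-3}$ at infinity give $\sum_c y_c=B-B'$ and $\sum_c y_c(q_c')^2=3(LB-L'B')$.
\end{proof}

\subsection{The Hill operator of the altitude}

Let $\kappa_l=-27/(16\pi^2l^2)$ if $3\nmid l$, and $\kappa_l=0$ if $3\mid l$. These are the Fourier coefficients of the $2\pi$-periodic Lipschitz function
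\[
V(\theta)=\min\Big\{\frac{9|\theta|}{8\pi},\frac34\Big\}-\frac12\qquad(|\theta|\le\pi).
\]
This function has mean zero, $|V|\le1/2$, and $V(0)=-1/2$.

\begin{lemma}\label{lem:row}
Fix $l\ne0$. If $q=(p,r)$ and $q'=(p,r-2l)$, where $p\to\infty$ and $r/p\to0$, then $X(q,q')/L\to\kappa_l$.
\end{lemma}

\begin{proof}
The identity permutation contributes $\kappa_l(L-r^2/2)$ to \eqref{eq:sum}. For the other permutations, $\sigma q'$ lies outside the sector. Hence $|q-\sigma q'|\to\infty$ and $h_b(q-\sigma q')\to0$.
\end{proof}

Fix a parity for $r$. In the basis $e^{ir\theta/2}$ of $L^2(-\pi,\pi)$, the matrix with entries $\frac14r^2\delta_{rr'}+s\kappa_{(r-r')/2}$ is the Hill operator
\[
G_s=-\frac{d^2}{d\theta^2}+sV,
\]
with periodic or antiperiodic boundary conditions. Let $g_1(s)\le g_2(s)\le\cdots$ be its eigenvalues. Those far above the well move very little.

\begin{lemma}\label{lem:hill}
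For each $\eta>0$ there is $C_\eta$ such that $|g_j(s)-g_j(0)|\le\eta s$ whenever $s\ge0$ and $g_j(0)\ge C_\eta(1+s)$.
\end{lemma}

\begin{proof}
The function $g_j$ is Lipschitz with constant $1/2$. By analytic perturbation theory, for almost every $t\in[0,s]$ we have $g_j'(t)=\int V\psi^2$, where $\psi$ is a real normalized eigenfunction of $G_t$ with eigenvalue $g=g_j(t)$. The periodic function $F=\psi'^2+(g-tV)\psi^2$ satisfies
\[
F'=-tV'\psi^2,\qquad (\psi\psi')'=F-2(g-tV)\psi^2.
\]
Let $U$ be a periodic primitive of $V$. Multiplying the second identity by $V$ and integrating by parts, we obtain
\[
2g\int V\psi^2=t\int(UV'+2V^2)\psi^2+\int V'\psi\psi'.
\]
Since $\|\psi'\|^2\le g+s$, it follows that $|g_j'(t)|\le C(s+\sqrt{g+s})/g$. As $g\ge g_j(0)-s/2$, this is at most $\eta$ when $C_\eta$ is large.
\end{proof}

\subsection{Estimation for perturbations smaller than the wavelength}

In this subsection we set
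\[
s=\tau\Lambda,\qquad M=200,\qquad J=\{q\in\LL_+:|L(q)-\Lambda|\le Ms\}.
\]
The symbol $o(1)$ refers to the limit $\Lambda\to\infty$, $s/\sqrt\Lambda\to0$, and is uniform over the points of $J$. Define a matrix $K$ on $J$ by $K(q,q')=\kappa_{(r-r')/2}$ if $p=p'$, and $K(q,q')=0$ otherwise. Let $X_J$ and $H_J$ be the matrices of $X$ and $H$ on $J$.

\begin{lemma}\label{lem:schur}
We have $\|X_J-\frac12H_J-\Lambda K\|\le(\frac3{16}+o(1))\Lambda$.
\end{lemma}

\begin{proof}
Use the polar coordinates
\[
q=2\sqrt L\,\big(\cos\varphi,\ \cos(\varphi-\tfrac{2\pi}3),\ \cos(\varphi+\tfrac{2\pi}3)\big),\qquad 0<\varphi<\pi/3 .
\]
Then $B=2L^{3/2}\cos3\varphi$ and $\Delta=6\sqrt3L^{3/2}\sin3\varphi$. Since $J$ lies in an annulus of width $o(1)$, distinct points of $J$ satisfy
\begin{equation}\label{eq:sep}
\sqrt\Lambda\,|\varphi-\varphi'|\ge(1-o(1))|q-q'|.
\end{equation}

We first bound the entries. Let $q,q'\in J$ with $r\not\equiv r'\pmod3$. Some coordinate of $q$ satisfies $|q_b|\ge\sqrt{3L}$, whereas $|q_2'|\le\sqrt{L'}$. So two coordinates of $q'$ are at distance at least $\sqrt\Lambda/2$ from $q_b$, and the third is at distance at least $1$. For this $b$, the quantity \eqref{eq:factor} has modulus at least $\Lambda/4$. Since $(L-L')q_c=o(\Lambda)$ for every $c$, we get $|B-B'|\ge\Lambda/5$. Each factor in the denominator of $\Gamma$ is therefore $(1+o(1))(B-B')$. As $L^{3/2}-\Lambda^{3/2}=o(\Lambda)$ on $J$, we also get
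\[
B-B'=(2+o(1))\Lambda^{3/2}(\cos3\varphi-\cos3\varphi').
\]
Theorem \ref{thm:product} and the inequality $\sin x\sin y\le\sin^2\frac{x+y}2$ now give, for all distinct $q,q'\in J$,
\begin{equation}\label{eq:entry}
|X(q,q')|\le\frac{243+o(1)}{16\pi^2}\,\frac{\sin3\varphi\,\sin3\varphi'}{(\cos3\varphi-\cos3\varphi')^2}
\le\frac{243+o(1)}{64\pi^2\sin^2\frac32(\varphi-\varphi')}.
\end{equation}

The matrix in the statement is symmetric and has zero diagonal. By Schur's test, it suffices to bound $\sum_{q'\ne q}|X(q,q')-\Lambda K(q,q')|$ for each $q\in J$. Fix a large number $D$. By \eqref{eq:sep}, the numbers $\sqrt\Lambda\,\varphi'$ are $\frac12$-separated. Hence, by \eqref{eq:entry} and the decay of $\kappa_l$, the points with $|q-q'|>D$ contribute at most $C\Lambda/D$.

Let $J'$ consist of the points of $J$ within distance $D$ of $q$. Put $\rho=((1+s)\sqrt\Lambda)^{1/2}$, so that $1+s=o(\rho)$ and $\rho=o(\sqrt\Lambda)$.

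\emph{Case $|r|\le\rho$.} All points of $J'$ lie in the row of $q$. Indeed, $p'\ne p$ would imply $3|p^2-p'^2|\ge\sqrt\Lambda$, while $r^2-r'^2$ and $L-L'$ are $o(\sqrt\Lambda)$. By Lemma \ref{lem:row}, the contribution of $J'$ is $o(\Lambda)$.

\emph{Case $|r|>\rho$.} No two points of $J'$ share a row, since their values of $L$ would differ by at least $\rho/2>2Ms$. Thus $K$ vanishes on $J'$. A step of length one that changes the row changes $L$ by $1\pm q_1'$ or $1\pm q_3'$, and $|q_1'|,|q_3'|\ge\sqrt{L'}$. Such a step leaves $J$. So the points of $J'$ are at mutual distance at least $\sqrt3$. Order them by angle. By \eqref{eq:sep}, the $j$-th point on either side of $q$ has $|\varphi-\varphi'|\ge(1-o(1))j\sqrt{3/\Lambda}$. By \eqref{eq:entry}, the contribution of $J'$ is at most
\[
(1+o(1))\,2\sum_{j\ge1}\frac{27}{16\pi^2}\,\frac{\Lambda}{3j^2}=\Big(\frac3{16}+o(1)\Big)\Lambda.
\]
Since $D$ is arbitrary, the lemma follows.
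\end{proof}

The next theorem uses the fact that $\frac12-\frac3{16}$ exceeds the coefficient $\frac14$ arising from \eqref{eq:scale}.

\begin{theorem}\label{thm:small}
There are constants $c_0,C_0>0$ such that, for all large $\Lambda$ and $0<s=\tau\Lambda\le c_0\sqrt\Lambda$,
\[
N_\tau(\Lambda+s/4)\le N(\Lambda-s/32)+C_0\sqrt{1+s}.
\]
The last term can be omitted unless $|\Lambda-3p^2/4|\le C_0(1+s)$ for some integer $p$.
\end{theorem}

\begin{proof}
Let $\eta=1/160$. Write $u=v+z$, where $v$ is the projection of $u$ onto the span of $\{u_q:q\in J\}$. Since $0\le X\le H$, the Cauchy--Schwarz inequality gives
\[
Q_\tau[u]\ge Q_\tau[v]-\eta\tau H[v]+(1-\tau/\eta)H[z].
\]
Suppose that $u$ is orthogonal to all $u_q$ with $L(q)<\Lambda-Ms$. For small $\tau$, the last term is then at least $(\Lambda+s)\|z\|^2$. By Lemma \ref{lem:schur}, if $c_0$ is small and $\Lambda$ is large, the sum of the first two terms is at least the form of the matrix $H_J+sK+(\frac5{16}-3\eta)s$ at $v$. This matrix is a direct sum over the rows $J_p$ of $J$. The min-max principle gives
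\begin{equation}\label{eq:rows}
N_\tau(\Lambda+s/4)\le\#\{q\in\LL_+:L(q)<\Lambda-Ms\}+\sum_pm_p,
\end{equation}
where $m_p$ is the number of eigenvalues of $H_J+sK$ on $J_p$ that do not exceed $\Lambda-(\frac1{16}-3\eta)s$.

Let $J_p\ne\emptyset$ and put $d=\Lambda-3p^2/4$, so that $d\ge-Ms$. We claim that
\begin{equation}\label{eq:claim}
d>(C_\eta+1)(1+s)\quad\Longrightarrow\quad m_p\le\#\{q\in J_p:L(q)\le\Lambda-s/32\}.
\end{equation}
We may assume $m_p\ge1$. The row $J_p$ corresponds to all integers $r\equiv p\pmod2$ with $|r^2/4-d|\le Ms$. Indeed, the restriction $|r|<p$ is automatic: otherwise both $p-2$ and $p$ would satisfy this inequality, whereas $p-1>2Ms$. So the block on $J_p$ is a compression of $3p^2/4+G_s$.

Let $f$ lie in the span of the $m_p$ eigenvectors just counted. Let $f_0$ lie in the span of the basis vectors with $r^2/4<d-Ms$, and let $m'$ be their number. Since $|V|\le1/2$,
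\begin{align*}
G_s[f+f_0]&\le\big(d-(\tfrac1{16}-3\eta)s\big)\|f\|^2+s\|f\|\|f_0\|+(d-Ms+s/2)\|f_0\|^2\\
&\le\big(d-(\tfrac1{16}-4\eta)s\big)\|f+f_0\|^2 .
\end{align*}
Thus $g_{m_p+m'}(s)\le d-(\frac1{16}-4\eta)s$. It follows that
\[
g_{m_p+m'}(0)\le d-(\tfrac1{16}-5\eta)s=d-s/32.
\]
Here we use Lemma \ref{lem:hill} if $g_{m_p+m'}(0)\ge C_\eta(1+s)$, and the assumption on $d$ otherwise. The eigenvalues of $G_0$ are the numbers $r^2/4$, so \eqref{eq:claim} is proved.

Any other nonempty row has $|d|\le C(1+s)$. For small $c_0$ and large $\Lambda$ there is at most one such row, and it has at most $C\sqrt{1+s}$ points. Inserting these bounds into \eqref{eq:rows} completes the proof.
\end{proof}

\subsection{Estimation for perturbations comparable to the wavelength}

\begin{theorem}\label{thm:weyl}
Along any sequence with $\Lambda\to\infty$ and $\tau\sqrt\Lambda\to\gamma\in(0,\infty)$,
\[
N_\tau(\Lambda)=N(\Lambda)-\tfrac12a\gamma\sqrt\Lambda+o(\sqrt\Lambda).
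\]
\end{theorem}

\begin{proof}
Constants in this proof may depend on $\gamma$. Let $\nu_q$ be the spectral measure of $A_q=(Q_\tau-L(q))/\sqrt\Lambda$ in the state $u_q$, and put $t_q=(\Lambda-L(q))/\sqrt\Lambda$. Taking the trace of a spectral projection, we obtain
\[
N_\tau(\Lambda)-N(\Lambda)=\sum_{q\in\LL_+}f_q,\qquad f_q=\nu_q((-\infty,t_q])-\mathbf 1_{\{t_q\ge0\}}.
\]

\emph{Step 1: Tails.} Let $u$ be a normalized eigenfunction of $Q_\tau$ with eigenvalue at most $\Lambda$, and let $z$ be its projection onto the modes with $L>2\Lambda$. Testing the equation against $z$ gives $H[z]\le\frac12H[z]+\tau\sqrt{\Lambda H[z]}$, so $\|z\|^2\le2\tau^2$. The points with $L>2\Lambda$ therefore contribute at most $2\tau^2N(\Lambda)=O(1)$.

If $L(q)\le2\Lambda$, the second moment of $\nu_q$ is $\tau^2\|Xu_q\|^2/\Lambda\le C$. Chebyshev's inequality gives $|f_q|\le C/(1+t_q^2)$. By \eqref{eq:count}, each unit interval contains $O(\sqrt\Lambda)$ of these numbers $t_q$. Those with $|t_q|>D$ thus contribute $O(\sqrt\Lambda/D)$.

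\emph{Step 2: Limit of the spectral measures.} Suppose that $q/\sqrt\Lambda\to\omega$, a unit vector in the open sector. Identify $u_{q+v}$ with the basis vector $e_v$ of $\ell^2(\LL)$, and extend $A_q$ by zero on the remaining basis vectors. For fixed $v$, expand $Xu_{q+v}/\Lambda$ by \eqref{eq:sum}. Since $h_b\in\ell^2(\LL)$ and the distance from $q$ to the walls tends to infinity, the terms with $\sigma\ne\mathrm{id}$ tend to zero in $\ell^2$. Hence, in norm,
\[
A_qe_v\longrightarrow A^\omega e_v:=2\langle\omega,v\rangle e_v+\gamma W_\omega e_v,
\]
where $W_\omega$ is convolution by $\sum_b\omega_b^2h_b$. The inequality $0\le X\le H$ implies $0\le W_\omega\le1$. So $A^\omega$ is essentially self-adjoint on the finitely supported vectors.

For self-adjoint operators, convergence on a core of the limit implies strong resolvent convergence \cite[Ch.~VIII, Corollary 1.6]{Ka}. Therefore $\nu_q$ converges weakly to the spectral measure $\nu^\omega$ of $A^\omega$ in the state $e_0$. For the same reason, $\nu^\omega$ is weakly continuous in $\omega$. Its mean is $\gamma/2$, and its second moment is at most $\gamma^2$. If moreover $t_q\to t$, where $t\ne0$ is not an atom of $\nu^\omega$, then
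\begin{equation}\label{eq:flimit}
f_q\longrightarrow f(\omega,t):=\nu^\omega((-\infty,t])-\mathbf 1_{\{t\ge0\}}.
\end{equation}
The integral $\int_{\mathbb R}f(\omega,t)\,dt$ is minus the mean of $\nu^\omega$, that is, $-\gamma/2$.

\emph{Step 3: Summation.} The measures $\Lambda^{-1/2}\sum_q\delta_{(q/|q|,\,t_q)}$ converge vaguely to $a\,d\omega\,dt$, where $d\omega$ is normalized length on the arc of the sector. To see this, apply Poisson summation on $\LL$ to
\[
\Phi(x)=F_1(x/|x|)\,F_2\big((\Lambda-|x|^2)/\sqrt\Lambda\big),
\]
with $F_1$ smooth on the unit circle and $F_2\in C_c^\infty(\mathbb R)$. The derivatives of $\Phi$ are bounded uniformly in $\Lambda$ and its support has area $O(\sqrt\Lambda)$, so $|\widehat\Phi(\xi)|\le C\sqrt\Lambda\,|\xi|^{-3}$. For fixed $\xi\ne0$, stationary phase in the angle gives $\widehat\Phi(\xi)=O(\Lambda^{1/4})$. By dominated convergence, the nonzero frequencies contribute $o(\sqrt\Lambda)$, and the zero frequency gives the stated limit.

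Restrict these measures to $|t|\le D$ and normalize them. By Skorokhod's representation theorem, they are the laws of almost surely convergent random variables. The exceptional set in \eqref{eq:flimit} is null and $|f_q|\le1$, so
\[
\Lambda^{-1/2}\sum_{|t_q|\le D}f_q\longrightarrow a\int\!\!\int_{-D}^Df(\omega,t)\,dt\,d\omega .
\]
Letting $D\to\infty$ and using Step 1 proves the theorem.
\end{proof}

\section{Proofs of the main theorems}

\subsection{The counterexample for $k=218$}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The points of $\LL_+$ with $L<397$ are the $190$ points of the rows $p\le20$, the $16$ points $(21,r)$ with $|r|\le15$, and the $11$ points $(22,r)$ with $|r|\le10$. Their eigenfunctions span a space $\mathcal V$ of dimension $217$. Since $L(23,1)=397$, we have $\ell_{218}=397$.

For $c=99/100$ we have $\tau=796/29403=0.0270720\ldots$. By \eqref{eq:scale}, we must prove that
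\[
\mu_{218}(\tau)<\Theta:=397\,(4-c^2)/3=399.633433\ldots.
\]
Put $\psi_{p,0}=u_{(p,0)}$ and $\psi_{p,r}=(u_{(p,r)}+u_{(p,-r)})/\sqrt2$ for $r>0$. Our trial space is $\mathcal V\oplus\mathbb Cw$, where
\[
w=6\psi_{23,1}+3\psi_{23,3}+\psi_{23,5},\qquad \|w\|^2=46,\qquad H[w]=46\cdot397+24.
\]
All the numbers below are evaluations of the closed formulas in Theorem \ref{thm:product}. For example,
\[
X\big((23,1),(22,0)\big)=\frac{6561}{16\pi^2}\cdot\frac{3036\cdot2662\cdot1190}{2278\cdot1088\cdot4760}=33.870\ldots.
\]
On $\psi_{23,1},\psi_{23,3},\psi_{23,5}$, the matrices of $(X\cdot,\cdot)$ and $(X\cdot,X\cdot)$ are, to within one unit in the last digit,
\[
\begin{pmatrix}130.892&-84.152&-16.625\\-84.152&199.500&-70.915\\-16.625&-70.915&199.011\end{pmatrix},\qquad
\begin{pmatrix}38973.0&-25227.0&-5043.7\\-25227.0&59700.4&-21733.2\\-5043.7&-21733.2&60151.0\end{pmatrix}.
\]
Consequently,
\begin{equation}\label{eq:num}
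X[w]<3052.3,\qquad \|Xw\|^2<901500,\qquad (Xw,\psi_{23,1})>516,\qquad (Xw,\psi_{23,5})<-113.
\end{equation}
The first bound gives $\Theta\|w\|^2-Q_\tau[w]>14.5$.

Let $d(L)=\Theta-(1+\tau)L$. This is positive for all modes of $\mathcal V$, since they have $L\le388$. For $v=\sum v_qu_q\in\mathcal V$ and $t\in\mathbb C$, the inequality $X\le H$ yields
\[
\Theta\|v+tw\|^2-Q_\tau[v+tw]\ge\sum_qd(L(q))|v_q|^2-2\tau|t|\,|(Xw,v)|+14.5\,|t|^2 .
\]
By \eqref{eq:product}, $X(q,q')$ is unchanged when both $r$ and $r'$ change sign. So $Xw$ has components only along the $\psi_{p,r}$; we denote them by $y_{p,r}$. The right side above is positive definite provided that
\begin{equation}\label{eq:goal}
\tau^2\sum_{r\ge0,\ L(p,r)<397}\frac{y_{p,r}^2}{d(L(p,r))}<14.5 .
\end{equation}
Table \ref{tab} lists all the terms with $L>343$.

\begin{table}[ht]
\centering
\caption{The components of $Xw$ with $343<L<397$. The error in $y_{p,r}$ is less than $0.1$.}\label{tab}
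\medskip
\begin{tabular}{ccrr|ccrr}
\hline
$(p,r)$&$L$&$y_{p,r}$&$y_{p,r}^2/d(L)\le$&$(p,r)$&$L$&$y_{p,r}$&$y_{p,r}^2/d(L)\le$\\
\hline
$(22,10)$&388&$-44.5$&1762&$(22,2)$&364&$232.5$&2099\\
$(21,15)$&387&$-11.5$&63&$(20,16)$&364&$-9.2$&4\\
$(20,18)$&381&$-3.5$&2&$(22,0)$&363&$264.0$&2603\\
$(22,8)$&379&$-83.0$&666&$(21,11)$&361&$-40.3$&57\\
$(21,13)$&373&$-21.5$&29&$(21,9)$&351&$-54.2$&76\\
$(22,6)$&372&$-109.9$&690&$(20,14)$&349&$-20.0$&10\\
$(22,4)$&367&$0.3$&1&&&&\\
\hline
\end{tabular}
\end{table}

The listed terms satisfy $\sum y_{p,r}^2/d(L)<8100$ and $\sum y_{p,r}^2>150000$. The remaining terms have $d(L)\ge d(343)>47.3$. By Bessel's inequality and \eqref{eq:num}, their sum is at most
\[
\frac{901500-516^2-113^2-150000}{47.3}<10000 .
\]
The left side of \eqref{eq:goal} is therefore less than $18100\,\tau^2<13.3$. The min-max principle gives $\mu_{218}(\tau)<\Theta$.
\end{proof}

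\subsection{Infinitely many counterexamples}

The following lemma is a variant of the classical construction of gaps between sums of two squares.

\begin{lemma}\label{lem:gap}
Fix $g>0$. For a set of integers $p$ of density one, no $\ell_k$ lies in $[3p^2/4-g,\,3p^2/4)$.
\end{lemma}

\begin{proof}
Fix an integer $j\ge1$. It suffices to show that the integers $p$ for which $3p^2-j$ has the form $3x^2+y^2$ have density zero. Let $P\equiv-1\pmod{12j}$ be a prime. By quadratic reciprocity, $3j$ is a nonzero square modulo $P$, and $-3$ is not a square. The first fact shows that $P$ divides $3p^2-j$ exactly once for $2(P-1)$ residue classes of $p$ modulo $P^2$. The second shows that $P$ never divides $3x^2+y^2$ exactly once.

By the Chinese remainder theorem, the upper density in question is at most $\prod_P(1-2(P-1)/P^2)$, for any finite set of such primes. By Dirichlet's theorem, $\sum1/P$ diverges, so the density is zero.
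\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We treat each parity of $p$ separately. Choose $n+1$ orthonormal functions in $L^2(-\pi,\pi)$ supported where $V<-15/32$. Approximate them by finite sums $\sum_rc_re^{ir\theta/2}$, with $r$ of the given parity. This gives an $(n+1)$-dimensional space of such sums on which $\int V|\psi|^2\le-\frac7{16}\int|\psi|^2$.

Let $\mathcal W_p$ be the space of the corresponding functions $\sum_rc_ru_{(p,r)}$, and put $\Lambda=3p^2/4$. By Lemma \ref{lem:row} and the identity $X(q,q)=L/2$, there is $C_n>0$ such that, for large $p$,
\[
H[w]\le(\Lambda+C_n)\|w\|^2,\qquad X[w]\le\tfrac18\Lambda\|w\|^2\qquad(w\in\mathcal W_p).
\]
Set $s=80C_n$ and $\tau=s/\Lambda$. Take a large $p$ in the set given by Lemma \ref{lem:gap} with $g=3s$.

The span $\mathcal V$ of the modes with $L<\Lambda$ has dimension $k_p-1$ and is orthogonal to $\mathcal W_p$. On it, $H[v]\le(\Lambda-3s)\|v\|^2$. Since $X[v+w]\le3X[v]+\frac32X[w]$, for $v\in\mathcal V$ and $w\in\mathcal W_p$ we have
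\[
Q_\tau[v+w]\le\Lambda\|v\|^2+\big(\Lambda+C_n+\tfrac3{16}s\big)\|w\|^2\le(\Lambda+s/5)\|v+w\|^2 .
\]
For $\tau<1/3$ we have $s/5<s/(4+3\tau)$. Hence \eqref{eq:scale} gives
\[
\lambda_{k_p+n}(T_\tau)<\frac{16\pi^2}9\Lambda\le\lambda_{k_p}(E).
\]

In particular, $k_p,\dots,k_p+n$ are all exceptional. By \eqref{eq:count}, $k_p\sim3ap^2/4$ and $k_{p+1}-k_p\to\infty$. So $\liminf\mathcal E(x)/\sqrt x\ge2(n+1)/\sqrt{3a}$ for every $n$.
\end{proof}

\subsection{Optimality of the equilateral triangle for almost every index}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Finitely many values of $k$ can be absorbed into the constant $C$; for (iii) this uses P\'olya's inequality. So let $k$ be large, and suppose that $\lambda_k(T)\le\lambda_k(E)$ with $T$ non-equilateral. Let $T_\tau\supset T$ be the triangle of Section 2, and put $\Lambda=\ell_k$ and $s=\tau\Lambda>0$. By \eqref{eq:scale},
\begin{equation}\label{eq:sandwich}
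N(\Lambda-s/32)<k\le N_\tau(\Lambda+s/4).
\end{equation}

\emph{Step 1: $s\le c_0\sqrt\Lambda$.} By \eqref{eq:count} we have $k\ge a\Lambda-C\sqrt\Lambda$, so \eqref{eq:polya} gives $\tau\sqrt\Lambda\le C$. Suppose that $\tau\sqrt\Lambda\to\gamma>0$ along a sequence of such pairs $(k,T)$ with $k\to\infty$. Theorem \ref{thm:weyl}, applied at $\Lambda+s/4$, and \eqref{eq:count} give
\[
N_\tau(\Lambda+s/4)=N(\Lambda)+\big(\tfrac14-\tfrac12\big)a\gamma\sqrt\Lambda+o(\sqrt\Lambda)=k-\tfrac14a\gamma\sqrt\Lambda+o(\sqrt\Lambda).
\]
This contradicts \eqref{eq:sandwich}. Hence $s\le c_0\sqrt\Lambda$ for all large $k$, uniformly in $T$.

\emph{Step 2: Proof of (ii) and (iii).} Theorem \ref{thm:small} now applies. By \eqref{eq:sandwich}, its last term cannot be omitted. So there is an integer $p\ge1$ with
\begin{equation}\label{eq:key}
|\Lambda-3p^2/4|\le C_0(1+s),\qquad k-N(\Lambda-s/32)\le C_0\sqrt{1+s}.
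\end{equation}
By \eqref{eq:count}, the left side of the second inequality is at least $as/32-C\Lambda^{1/3}$. Therefore $s\le C\Lambda^{1/3}$ and $\tau\le C\Lambda^{-2/3}$. The smallest angle of $T$ is $\pi/3-O(\tau)$, so all its angles are $\pi/3+O(\tau)$. Since $k\sim a\Lambda$, this proves (ii).

Suppose that $\lambda_j(T)<\lambda_k(E)$ for some $j>k$. Then $T$ is non-equilateral, and the above applies to the pair $(k,T)$. Theorem \ref{thm:small} gives
\[
j\le N_\tau(\Lambda+s/4)<k+C_0\sqrt{1+s}\le k+Ck^{1/6}.
\]
This proves (iii).

\emph{Step 3: Proof of (i).} For each large exceptional $k\le x$, choose $s$ and $p$ as above. Group these indices according to $p$ and to the number $R\in\{1,2,4,\dots\}$ with $R\le1+s<2R$. We have $p\le C\sqrt x$ and $R\le Cx^{1/3}$.

By \eqref{eq:key}, the integers $\ell_k$ belonging to one group lie in an interval of length $CR$. Cut it into a bounded number of intervals of length less than $R/64$. Let $k<k'$ be members of the group with $\ell_k$ and $\ell_{k'}$ in the same small interval, and let $s'$ be the parameter chosen for $k'$. Then $\ell_k>\ell_{k'}-s'/32$. Indeed, if $R\ge2$ then $s'\ge R/2$, and if $R=1$ then $\ell_k=\ell_{k'}$. Hence $N(\ell_{k'}-s'/32)<k$, and \eqref{eq:key} gives $k'-k\le C\sqrt R$.

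Each group thus has at most $C\sqrt R$ members. Summing over $R$ and $p$, we conclude that $\mathcal E(x)\le Cx^{1/6}\cdot x^{1/2}=Cx^{2/3}$.
\end{proof}

\section{Conclusions}

Conjecture \ref{conj} fails for $k=218$ and for infinitely many other indices, but it holds, with uniqueness, for a set of indices of density one. The failures at high energy come from modes trapped along the altitude, combined with a local shortage of eigenvalues of the equilateral triangle. We have not determined the smallest exceptional index, and the constant in Theorem \ref{thm:C} is not explicit. The exact order of $\mathcal E(x)$, between $x^{1/2}$ and $x^{2/3}$, also remains open. By \eqref{eq:key}, sharper lattice point counts in the annuli near $L=3p^2/4$ would improve the upper bound.

\end{document}
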